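\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\B{\mathbb{B}}
\def\PP{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\et{\mathrm{\acute{e}t}}
\def\RHom{R\mathcal{H}om}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Sym}{Sym}
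\newcommand{\Div}{\mathrm{Div}}

\title[Supersingular representations and the Lubin--Tate tower]{Supersingular representations in the first cohomology of the Lubin--Tate tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\neq\Q_p$ be a finite extension of $\Q_p$ and let $n\geq 3$. We construct an admissible mod $p$ representation of $\GL_n(F)$ in the cohomology of a projectivized Banach--Colmez space. We deduce that $H^1_\et(\PP^{n-1}_{\mathbb{C}_p},\cF_\tau)\neq 0$ for some irreducible supersingular representation $\tau$. Thus Scholze's functor need not be concentrated in the middle degree on supersingular representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an extension of $\Q_p$ of finite degree $d$, and put $G=\GL_n(F)$ and $C=\mathbb{C}_p$. The Lubin--Tate space of infinite level is a $G$-torsor over $\PP^{n-1}_C$. Scholze \cite{scholzeLT} uses this torsor to turn a smooth mod $p$ representation $\rho$ of $G$ into an \'etale sheaf $\cF_\rho$, and proposes the groups
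\[\cS^i(\rho):=H^i_\et(\PP^{n-1}_C,\cF_\rho),\qquad 0\leq i\leq 2n-2,\]
as a realization of the mod $p$ Langlands and Jacquet--Langlands correspondences.

In the $\ell$-adic cohomology of the tower, supercuspidal representations occur only in the middle degree $n-1$ (see \cite{HT}, and \cite{mieda} for a local proof). Modulo $p$ the supercuspidal representations are the supersingular ones \cite{herzig}, and it is a basic question whether they behave in the same way:
\begin{center}
\emph{If $\tau$ is irreducible, admissible and supersingular, is $\cS^i(\tau)=0$ for all $i\neq n-1$?}
\end{center}
For $\GL_2(\Q_p)$, the functor $\cS^2$ vanishes on principal series by a theorem of Ludwig \cite{ludwig}, and on generic supersingular representations by a theorem of Hu and Wang \cite{HW}. For general $n$ and $F$, Johansson and Ludwig \cite{JL} prove vanishing above degree $n-1$ for representations induced from the parabolic subgroup of type $(n-1,1)$. Hansen and Mann \cite{HM} prove a duality theorem and further vanishing results for induced representations. To our knowledge the question has remained open for every $F$ and every $n\geq 3$.

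We answer it in the negative for all $F\neq\Q_p$ and $n\geq 3$. There is no condition on $p$ or on the ramification of $F$.

\begin{thmn}[\ref{mainthm}]
Let $F\neq \Q_p$ and $n\geq 3$. There is an absolutely irreducible admissible supersingular representation $\tau$ of $\GL_n(F)$ over a finite field of characteristic $p$ such that
\[\cS^1(\tau)\neq 0.\]
It can be chosen of Gelfand--Kirillov dimension at most $(n-1)d$.
\end{thmn}

Supersingular representations of these groups have not been classified, so we have to construct $\tau$. The smallest induced representations of $G$ are spaces of functions on $(F^n\setminus\{0\})/F^*$. We regard $F$ as the space of sections of $\cO$ on the Fargues--Fontaine curve and replace it by the space $\B^{\varphi=\varpi}$ of sections of $\cO(1)$. More precisely, let $\varpi$ be a uniformizer and $Z=1+p^2\cO_F$. For a suitable local system $\cL$ of rank one we put
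\[X_n:=\big((\B^{\varphi=\varpi})^n\setminus\{0\}\big)/\varpi^{\Z},\qquad \pi:=H^n(X_n/Z,\cL).\]
We study $\pi$ by restricting it to two tori. Let $E/F$ be unramified of degree $n$, let $\Gamma=(1+p^2\cO_E)/Z$, and let $T=Z^n$ be the group of diagonal matrices with entries in $Z$.

\begin{thmn}[\ref{free} and \ref{coinv}]
The representation $\pi$ is admissible, and its dual is finite free and non-zero over the Iwasawa algebra of $\Gamma$. If $F\neq\Q_p$ and $n\geq3$, then $\pi$ has no non-zero $T$-invariant linear form.
\end{thmn}

The first statement comes from Fargues' description \cite{fargues} of $X_n/\cO_E^*$ as a symmetric power. It identifies $\pi$, at each finite level, with the $n$-th exterior power of a Galois cohomology group $M$ of rank $nd$. The second statement is proved by bounding cohomological dimensions. It prevents $\pi$ from having an induced quotient.

It remains to produce cohomology classes. A point of the Lubin--Tate tower is an injection $\cO^n\to\cO(1/n)$, and it carries non-zero sections of $\cO(1)^n$ to non-zero sections of $\cO(1+1/n)$. This defines a correspondence, and $\cF_\pi$ is a direct image along one of its projections. Pulling back along the other one gives classes in the first cohomology of $\cF_\pi$. At a CM point this construction becomes the comultiplication
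\[\textstyle\bigwedge^{n+1}M\longrightarrow M\otimes\bigwedge^nM.\]
As $nd>n$, the classes survive in every non-zero quotient of $\pi$ (Proposition \ref{classes}). We then find $\tau$ among the subquotients of $\pi$.

The device of writing $\cF_\rho$ as a direct image is used for induced representations in \cite{ludwig}, \cite{JL} and \cite{HM}. The spaces that arise there are described by means of vector bundles in Hansen's appendix to \cite{JL}. Our correspondence has the same shape as those in the theory of geometric Eisenstein series \cite{laumon}.

Section 2 collects what we need about $p$-torsion sheaves, the Fargues--Fontaine curve and representations of small dimension. In Section 3 we construct $\pi$ and study its restrictions to the two tori. Section 4 contains the construction of the classes and the proof of the main theorem.

\subsection{Notation}
Let $\F_q$ be the residue field of $F$, let $k=\overline{\F}_q$, and assume $n\geq2$. We put $\delta=(n-1)d$. We fix an $\cO_F$-basis of $\cO_E$, so that $G=\GL_F(E)\supset E^*$. For $m\geq2$ let
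\[H_m=Z\cdot(1+p^m\cO_E).\]
The logarithm shows that $Z\cong\Z_p^d$ and that $\Gamma=H_2/Z$ and $T/Z$ are isomorphic to $\Z_p^\delta$.

Representations are smooth, with coefficients in a finite field $\F$ of characteristic $p$ that has at least four elements. If $\tau$ is irreducible and admissible, then $\End_G(\tau)$ is a finite field over which $\tau$ is absolutely irreducible, and $\tau\otimes_\F\overline{\F}_p$ is a finite sum of Galois conjugate irreducible admissible representations (see \cite{HV}). We call $\tau$ supersingular if these summands are.

All spaces are small v-stacks over $*=\Spd k$, and all cohomology is v-cohomology. For \'etale sheaves on locally spatial diamonds this agrees with \'etale cohomology \cite[\S\S14--15]{diamonds}. If a locally profinite group $H$ acts on $X$ and $\sigma$ is a representation of $H$, then $\cF_\sigma$ is the sheaf on the quotient stack $X/H$ of $H$-equivariant maps $X\to\underline{\sigma}$.

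\section{Background on sheaves and representations}

\subsection{Sheaves with constant cohomology}
Proper base change fails in general for $p$-torsion sheaves. We use the following substitute. A \emph{test object} is a strictly totally disconnected perfectoid space over $k$, or the sheaf $\underline{Q}$ attached to a profinite set $Q$. In both cases $\pi_0$ is a profinite set.

\begin{defn}
Let $\cG$ be a sheaf of $\F$-vector spaces on $X$. The pair $(X,\cG)$ has \emph{constant cohomology} if for every test object $S$ the natural map
\[C(\pi_0S,\F)\otimes_\F R\Gamma(X,\cG)\longrightarrow R\Gamma(X\times S,\cG)\]
is an isomorphism. Here $C(-,-)$ denotes continuous maps.
\end{defn}

\begin{lem}\label{constant}
Assume that $(X,\cG)$ has constant cohomology.
\begin{enumerate}
\item For every $Y$, the derived direct image of $\cG$ along $Y\times X\to Y$ is the constant complex with value $R\Gamma(X,\cG)$.
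\item If a profinite group $H$ acts on $(X,\cG)$, then the $H^b(X,\cG)$ are smooth representations, there is a spectral sequence
\[H^a(H,H^b(X,\cG))\Rightarrow H^{a+b}(X/H,\cG),\]
and $(X/H,\cG)$ has constant cohomology.
\item Let a locally profinite group $H$ act on $(X,\cG)$ and on $Y$. Assume $R\Gamma(X,\cG)=\sigma[-r]$, and let $h\in H$ act on $\sigma$ by $(h^{-1})^*$. Then the derived direct image of $\cG$ along $(Y\times X)/H\to Y/H$ is $\cF_\sigma[-r]$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because strictly totally disconnected spaces form a basis of the v-topology. For (2), consider the \v{C}ech nerve of $X\times S\to (X/H)\times S$. Its terms are $X\times\underline{H}^a\times S$, and $\underline{H}^a\times S$ is again a test object. So the action on cohomology is smooth, and the descent spectral sequence has
\[E_2^{a,b}=C(\pi_0S,\F)\otimes H^a(H,H^b(X,\cG)).\]
Comparing with $S=*$ gives (2). In (3), the pullback of the direct image to $Y$ is $\underline{\sigma}[-r]$ by (1), and the descent datum is the stated action.
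\end{proof}

\subsection{Divisors and the Lubin--Tate tower}\label{subsec:curve}
For a perfectoid space $S$ over $k$ let $Y_S/\varphi^\Z$ be the Fargues--Fontaine curve for $F$, and put $\B(S)=\cO(Y_S)$. The curve for $E$ is $Y_S/\varphi^{n\Z}$, and $\cO(1/n)$ is the direct image of its line bundle $\cO(1)$. For $j\geq1$ put
\[U_j=\B^{\varphi^n=\varpi^j}\setminus\{0\},\qquad X_j=U_j/\varpi^\Z,\qquad \Div^j=U_j/E^*.\]
We recall three facts from \cite[\S2]{fargues}; see also \cite[Chapter II]{FS}.
\begin{enumerate}
\item[(a)] The sheaf $\B^{\varphi=\varpi}$ is isomorphic to $\Spd k[[x^{1/p^\infty}]]$. The element $\varpi$ acts by $x\mapsto x^q$, and $\cO_F^*$ acts as it does on the tilt $\F_q((x^{1/p^\infty}))$ of the Lubin--Tate extension of $F$. The analogous statement holds for $E$ and $\B^{\varphi^n=\varpi}$.
\item[(b)] The map $U_j\to\Div^j$ is an $E^*$-torsor. Multiplication of sections induces an isomorphism from the quotient sheaf $(\Div^1)^j/\mathfrak{S}_j$ onto $\Div^j$.
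\item[(c)] We have $\Div^1=\Spd\breve{E}/\varphi^{n\Z}$, and $U_1\to\Div^1$ is the Lubin--Tate torsor.
\end{enumerate}
By (c), if we use the suitably normalized reciprocity map to regard a finite $E^*$-module $N$ as a Galois module, then
\begin{equation}\label{galois}
R\Gamma(\Div^1,\cF_N)=R\Gamma(\Gal(\overline{E}/E),N).
\end{equation}
(The groups $\Z$ and $\widehat{\Z}$ have the same cohomology on discrete torsion $\widehat{\Z}$-modules.) By Galois descent $\B^{\varphi^n=\varpi^n}=E\otimes_F\B^{\varphi=\varpi}$. So $U_n=(\B^{\varphi=\varpi})^n\setminus\{0\}$, and the action of $E^*$ on $U_n$ extends to $G$.

Let $\cM$ be the sheaf of maps $\alpha:E\otimes_F\cO\to\cO(1/n)$ that are injective over every geometric point of the base. The group $G$ acts by $g\cdot\alpha=\alpha g^{-1}$. The divisor of $\det\alpha$ defines a map $\cM/G\to\Spd\breve{F}/\varphi^\Z$. The pullback of $\cM\to\cM/G$ along $\Spd C\to\Spd\breve{F}/\varphi^\Z$ is the Gross--Hopkins torsor over $\PP^{n-1}_C$ (see \cite[\S6]{SW} and the appendix to \cite{JL}). Conventions for the action differ by $g\mapsto{}^tg^{-1}$. This automorphism preserves supersingularity, so the choice does not affect our results.

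\begin{lem}\label{descent}
If $\rho$ is admissible and $\rho^{\SL_n(F)}=0$, then $H^1(\cM/G,\cF_\rho)\to\cS^1(\rho)$ is injective.
\end{lem}
\begin{proof}
By \cite[Proposition 4.7]{scholzeLT} we have $\cS^0(\rho)=\cS^0(\rho^{\SL_n(F)})=0$. The map $\PP^{n-1}_C\to\cM/G$ is a torsor under the Weil group $W_F$. The kernel in question is the first \v{C}ech cohomology group of this covering, hence a subquotient of $H^0(\PP^{n-1}_C\times\underline{W_F},\cF_\rho)$. Any section in this group vanishes on every slice $\PP^{n-1}_C\times\{w\}$, and so is zero.
\end{proof}

\subsection{Representations of small dimension}
Let $K_m=1+p^mM_n(\cO_F)$. The Gelfand--Kirillov dimension $\dim\rho$ of a non-zero admissible representation is the integer such that $\dim_\F\rho^{K_m}$ has order of growth $p^{m\dim\rho}$. It equals the dimension of the dual $\rho^\vee$ as a module over the Iwasawa algebra \cite[\S2]{EP}. In particular the dimension of an extension is the maximum of the dimensions of its two pieces.

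Suppose that $Z$ acts trivially on $\rho$ and that $\rho^\vee$ is finitely generated over the domain $\F[[\Gamma]]$. We define the \emph{rank} of $\rho$ to be the rank of this module. It is additive in short exact sequences, and it vanishes on finite-dimensional representations.

\begin{lem}\label{small}
Let $\tau$ be irreducible, admissible and infinite-dimensional, with $\dim\tau\leq\delta$. If $\tau$ is not supersingular, then its rank is defined and positive, and its space of coinvariants $\tau_T$ is non-zero.
\end{lem}
\begin{proof}
We may extend scalars to $\overline{\F}_p$ and pass to an irreducible summand. By \cite[Theorem 1.1]{herzig} we have $\tau=\Ind_P^G(\sigma_1\otimes\dots\otimes\sigma_r)$, where each $\sigma_i$ is either a twist of a generalized Steinberg representation or a supersingular representation of some $\GL_{n_i}(F)$ with $n_i>1$. In the second case $\sigma_i$ is infinite-dimensional. Hence there is a parabolic subgroup $Q\subseteq P$ with
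\[\tau=\Ind_Q^G\sigma\Big/\sum_{Q\subsetneq Q'\subseteq P}\Ind_{Q'}^G\sigma,\]
where $\sigma$ is a tensor product of characters and of the supersingular $\sigma_i$. Our assumptions on $\tau$ give $Q\neq G$.

Counting $K_m$-invariants shows that $\dim\Ind_Q^G\sigma=d\dim_F(G/Q)+\dim\sigma$. The terms in the denominator have smaller dimension, so this number equals $\dim\tau$. Since $\dim\tau\leq\delta$, the group $Q$ has type $(1,n-1)$ or $(n-1,1)$ and $\sigma$ is a character. So $\tau$ is the quotient of $\Ind_Q^G\sigma$ by a subspace of dimension at most one.

The character $\sigma$ is trivial on pro-$p$ groups, and $E^*/F^*$ acts simply transitively on $Q\backslash G$. Hence the restriction of $\Ind_Q^G\sigma$ to $H_2$ is a non-zero finite sum of copies of $C(\Gamma,\overline{\F}_p)$. This proves the claim about the rank. Evaluation at the $n$ points of $Q\backslash G$ fixed by the diagonal torus gives $n$ independent $T$-invariant linear forms on $\Ind_Q^G\sigma$. A non-zero combination of them factors through $\tau$.
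\end{proof}

\section{The representation $\pi$}

Let $\epsilon:E^*\to\F_p^*$ correspond to the mod $p$ cyclotomic character under the normalization in \eqref{galois}. We fix
\[\lambda\in\F^*\setminus\{1,\epsilon(\varpi)\}.\]
On a quotient by $\varpi^\Z$ we write $\cL$ for the sheaf attached to the character $\varpi\mapsto\lambda$. It is equivariant for every group action commuting with $\varpi$, and we keep the letter $\cL$ for its descent to further quotients.

\subsection{The cohomology of a punctured ball}
Let $K=\F_q((x^{1/p^\infty}))$, with valuation ring $K^\circ$ and maximal ideal $K^{\circ\circ}$. Put
\[\omega=K/K^\circ,\qquad\omega^+=K/K^{\circ\circ}.\]
These are smooth representations of $\cO_F^*$ with a commuting operator $\phi$ given by $x\mapsto x^q$. Their tensor powers are taken over $\F_q$, with $\phi$ acting diagonally. The next result is a cohomological form of Drinfeld's lemma; compare \cite{kedlaya} and \cite{CKZ}.

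\begin{prop}\label{ball}
Let $r\geq1$ and $X=((\B^{\varphi=\varpi})^r\setminus\{0\})/\varpi^\Z$. Then $(X,\cL)$ has constant cohomology, concentrated in degree $r$. There is an $(\cO_F^*)^r$-equivariant exact sequence
\[0\to\F\otimes_{\F_p}\omega^{\otimes r}\xrightarrow{\ \phi-\lambda\ }\F\otimes_{\F_p}\omega^{\otimes r}\to H^r(X,\cL)\otimes_{\F_p}\F_q\to0.\]
\end{prop}
\begin{proof}
By (a), $(\B^{\varphi=\varpi})^r\setminus\{0\}$ is covered by the affinoid perfectoid spaces
\[V_i=\{|x_j|\leq|x_i|\neq0\text{ for all }j\},\qquad 1\leq i\leq r.\]
They are stable under $\varpi$ and $(\cO_F^*)^r$. For a non-empty set $J$ of indices put $V_J=\bigcap_{i\in J}V_i$, and let $\Sigma_J$ be the set of $\nu\in\Z[1/p]^r$ with $\nu_j\geq0$ for all $j\notin J$. Write $|\nu|=\sum_j\nu_j$.

Let $S$ be a test object. If $S=\Spa(R,R^+)$, we give $R$ the spectral norm normalized by a pseudo-uniformizer. If $S=\underline{Q}$, we take $R=C(Q,k)$ with the trivial norm. In both cases
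\[\cO(V_J\times S)=\Big\{\sum_{\nu\in\Sigma_J}a_\nu x^\nu\ :\ a_\nu\in R,\ \|a_\nu\|\,t^{|\nu|}\to0\text{ for all }0<t<1\Big\}.\]
The space $V_J\times S$ is a countable increasing union of affinoid perfectoid spaces with dense restriction maps. So its structure sheaf has no higher cohomology.

On this ring $\varpi$ acts by the operator $\phi$ that sends each $x_i$ to $x_i^q$. Let $\sigma$ raise the coefficients to the $q$-th power, so that $\phi\sigma$ is the $q$-th power map. By the Artin--Schreier sequence,
\[R\Gamma((V_J\times S)/\varpi^\Z,\cL)\otimes_{\F_p}\F_q\]
is the Koszul complex of the operators $\phi\sigma-1$ and $\phi-\lambda$ on $\F\otimes_{\F_p}\cO(V_J\times S)$. As $\phi\sigma-1=(\lambda\sigma-1)+\sigma(\phi-\lambda)$, we may replace the first operator by $\lambda\sigma-1$. Lang's theorem gives a unit $c\in\F\otimes_{\F_p}k$ with $\lambda\sigma(c)=c$. Conjugating by $c$, we may replace the first operator by $\sigma-1$.

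For every $a\in R$ the equation $b^q-b=a$ has a solution with $\|b\|\leq\|a\|$. If $\|a\|<1$, take $b=-\sum_{i\geq0}a^{q^i}$. If $\|a\|\geq1$, any solution will do, and one exists because finite \'etale covers of $S$ split. Hence $\sigma-1$ is surjective on $\cO(V_J\times S)$. Its kernel consists of the series with coefficients in $C(\pi_0S,\F_q)$ that have only finitely many terms below any given degree $|\nu|$.

On the series in this kernel whose terms all have positive degree, $\phi$ is topologically nilpotent, so $\phi-\lambda$ is bijective. We divide out by them and are left with the complex
\[C(\pi_0S,\F)\otimes_{\F_p}W_J\xrightarrow{\ \phi-\lambda\ }C(\pi_0S,\F)\otimes_{\F_p}W_J\]
in degrees $0$ and $1$. Here $W_J$ has an $\F_q$-basis consisting of the $x^\nu$ with $\nu\in\Sigma_J$ and $|\nu|\leq0$. All these steps are natural in $S$ and $J$ and equivariant for $(\cO_F^*)^r$. Taking the \v{C}ech complex of the covering, we see that the cohomology is constant.

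As for projective space, the \v{C}ech complex of the $W_J$ is a direct sum over monomials. The monomial $x^\nu$ contributes in degree $0$ if all $\nu_j\geq0$, in degree $r-1$ if all $\nu_j<0$, and not at all otherwise. The first case forces $\nu=0$, and on the constants $\phi-\lambda=1-\lambda$ is bijective. The second case gives $\omega^{\otimes r}$, equivariantly, by way of the multiplication map $K^{\otimes r}\to W_{\{1,\dots,r\}}$. Finally $\phi-\lambda$ is injective on $\F\otimes\omega^{\otimes r}$, as one sees from the terms of lowest degree.
\end{proof}

The proposition applies to $X_n$. With $E$ in place of $F$ and $r=1$ it also applies to $X_1$. We define smooth representations of $G$ by
\[\widetilde{\pi}:=H^n(X_n,\cL),\qquad\pi:=\widetilde{\pi}^{Z}=H^n(X_n/Z,\cL).\]

\subsection{Restriction to the elliptic torus}
Fix $m\geq2$ and let $A=\F[\cO_E^*/H_m]$. We extend the tautological character to $E^*\to A^*$ by $\varpi\mapsto\lambda$. The direct image of $\cL$ along the finite \'etale map $X_j/H_m\to\Div^j$ is then $\cF_A$. So
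\begin{equation}\label{shapiro}
R\Gamma(X_j/H_m,\cL)=R\Gamma(\Div^j,\cF_A),
\end{equation}
and pullback by $e\in E^*$ on the left is multiplication by $e$ on the right. By Lemma \ref{constant}, $(\Div^j,\cF_A)$ has constant cohomology for $j=1$ and $j=n$. The pullback of $\cF_A$ along the sum map $\Div^1\times\Div^n\to\Div^{n+1}$ is $\cF_A\boxtimes_A\cF_A$.

Put $M=H^1(\Div^1,\cF_A)$, and write $(-)^*$ for the $A$-linear dual of a module. The following is an analogue of Deligne's symmetric K\"unneth formula \cite[XVII, 5.5]{SGA4}. To cover small $p$ we compare the Koszul and de Rham complexes, as in \cite{FLS}.

\begin{prop}\label{sym}
\begin{enumerate}
\item The $A$-module $M$ is free of rank $nd$. For every finite $A$-module $N$ we have $R\Gamma(\Div^1,\cF_N)=(M\otimes_AN)[-1]$.
\item For $j\geq1$ we have $R\Gamma(\Div^j,\cF_A)\cong(\bigwedge^jM^*)^*[-j]$.
\item The cup product identifies $H^{n+1}(\Div^1\times\Div^n,\cF_A\boxtimes_A\cF_A)$ with $M\otimes_A(\bigwedge^nM^*)^*$. Up to sign, pullback along the sum map is the transpose
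\[\textstyle\Delta:(\bigwedge^{n+1}M^*)^*\longrightarrow M\otimes_A(\bigwedge^nM^*)^*\]
of the exterior product.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use \eqref{galois}. Since $\varpi$ acts on $N$ by $\lambda\notin\{1,\epsilon(\varpi)\}$, local duality shows that $H^0$ and $H^2$ vanish. So $N\mapsto H^1(\Div^1,\cF_N)$ is exact. It therefore equals $M\otimes_A-$, and $M$ is flat. By Tate's Euler characteristic formula, $M$ has rank $[E:\Q_p]=nd$ at every maximal ideal of the artinian ring $A$.

(2) and (3). We work with sheaves of $A$-modules on the v-site of $*$, using a cut-off cardinal as in \cite{diamonds}. Let $\cP_j$ be the quotient of the free $A$-module on $U_j$ by the relations $[eu]=e[u]$ for $e\in\underline{E}^*$. This is the image of the dual of $\cF_A$ under the exact left adjoint of restriction to $\Div^j$. So $\cP_j$ is flat, and $\RHom_A(\cP_j,A)$ is the derived direct image of $\cF_A$ along $\Div^j\to*$. The sheaf $\cP_1\otimes_A\cP_n$ plays the same role for $\Div^1\times\Div^n$.

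By (b), $U_j$ is the quotient sheaf of $U_1^j$ by $\ker((E^*)^j\to E^*)\rtimes\mathfrak{S}_j$. Hence
\[\cP_j=\Sym^j_A\cP_1,\]
and the sum map induces the multiplication $\cP_1\otimes_A\cP_n\to\cP_{n+1}$.

Call a morphism of bounded above complexes an \emph{equivalence} if $\RHom_A(-,N)$ turns it into an isomorphism for every finite $A$-module $N$. It suffices to test $N=A$, because $A$ is self-injective and so every $N$ has a right resolution by finite free modules. By adjunction, equivalences are stable under derived tensor products and under derived base change along the Frobenius of $A$. The identity element of $M\otimes_AM^*=\Ext^1_A(\cP_1,M^*)$ is a morphism
\[f:\cP_1\longrightarrow M^*[1].\]
It is an equivalence by (1) and Lemma \ref{constant}(1).

We claim that the derived symmetric and exterior powers $L\Sym^jf$ and $L\bigwedge^jf$ of \cite[I.4]{illusie} are equivalences. Let $j\geq2$ and assume the claim for smaller $j$. For a flat module $\cP$ there are natural complexes
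\begin{gather*}
\textstyle 0\to\bigwedge^j\cP\to\cP\otimes\bigwedge^{j-1}\cP\to\dots\to\Sym^{j-1}\cP\otimes\cP\to\Sym^j\cP\to0,\\
\textstyle 0\to\Sym^j\cP\to\Sym^{j-1}\cP\otimes\cP\to\dots\to\cP\otimes\bigwedge^{j-1}\cP\to\bigwedge^j\cP\to0.
\end{gather*}
The first is the Koszul complex and is exact. The second is the de Rham complex. By the Cartier isomorphism it is exact if $p\nmid j$, and otherwise its cohomology sheaves are the Frobenius twists of the $\Sym^a\cP\otimes\bigwedge^b\cP$ with $a+b=j/p$.

Represent $f$ by a map of flat simplicial modules and apply both complexes. By induction $f$ induces an equivalence on all the inner terms and on all the cohomology sheaves. Let $D_1$ and $D_2$ be obtained by applying $\RHom_A(-,N)$ to the cones of $L\Sym^jf$ and $L\bigwedge^jf$. The two complexes give
\[D_1\cong D_2[1-j]\quad\text{and}\quad D_2\cong D_1[1-j].\]
So $D_1$ and $D_2$ are periodic. They are also bounded below, hence zero. This proves the claim.

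By d\'ecalage \cite[I.4.3.2]{illusie} we have $L\Sym^j(M^*[1])\cong(\bigwedge^jM^*)[j]$, compatibly with products. We obtain equivalences $\cP_j\to(\bigwedge^jM^*)[j]$ that are compatible with products. Now apply $\RHom_A(-,A)$ and then $R\Gamma(*,-)$. For $j=1$ this gives $M=M\otimes_\F R\Gamma(*,\F)$, so $R\Gamma(*,\F)=\F$. For general $j$ it then gives (2) and (3).
\end{proof}

\begin{thm}\label{free}
The pair $(X_n/Z,\cL)$ has constant cohomology, equal to $\pi[-n]$. The representation $\pi$ is admissible with $\dim\pi\leq\delta$, and $\pi^\vee$ is a non-zero finite free $\F[[\Gamma]]$-module. Moreover $\pi^{H_m}=(\bigwedge^nM^*)^*$.
\end{thm}
\begin{proof}
Proposition \ref{ball} and Lemma \ref{constant}(2) give $H^i(H_m,\widetilde{\pi})=H^{n+i}(X_n/H_m,\cL)$. By \eqref{shapiro} and Proposition \ref{sym}, this is $(\bigwedge^nM^*)^*$ for $i=0$ and zero for $i>0$. Since $Z=\bigcap_mH_m$, passing to the limit gives
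\begin{equation}\label{centre}
H^i(Z,\widetilde{\pi})=0\quad\text{for }i>0.
\end{equation}
The first claim now follows from Lemma \ref{constant}(2). We also get $H^1(\Gamma,\pi)=H^1(H_2,\widetilde{\pi})=0$. So $\pi$ is an injective representation of the pro-$p$ group $\Gamma$. Its $\Gamma$-invariants are finite and non-zero, so its dual is finite free and non-zero. Finally $\pi^{K_m}\subseteq\pi^{H_m}$, and the latter has dimension $\binom{nd}{n}[\cO_E^*:H_m]=O(p^{m\delta})$ over $\F$.
\end{proof}

\subsection{Restriction to the diagonal torus}

\begin{lem}\label{cd}
We have $H^i(Z,\omega^+)=0$ for $i\geq2$.
\end{lem}
\begin{proof}
Let $\Omega=C^\flat/C^{\flat\circ\circ}$, which is a discrete Galois module. Let $L_\infty/F$ be an algebraic extension whose completion is perfectoid, with tilt $K'$. Then $\Gal(\overline{F}/L_\infty)=\Gal(\overline{K'}/K')$ has no higher cohomology on $\overline{K'}$. It has none on $\overline{K'}{}^{\circ\circ}$ either. Indeed, that cohomology is killed by $K'^{\circ\circ}$ by almost purity, and every cocycle is the product of an element of $K'^{\circ\circ}$ and another cocycle. Hence
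\[R\Gamma(\Gal(\overline{F}/L_\infty),\Omega)=K'/K'^{\circ\circ}.\]
Taking for $L_\infty$ the Lubin--Tate extension, we find $H^i(Z,\omega^+)=H^i(\Gal(\overline{F}/L),\Omega)$, where $L$ is the fixed field of $Z$. Taking for $L_\infty$ the cyclotomic $\Z_p$-extension of $L$, we identify this with a cohomology group $H^i(\Z_p,-)$, which vanishes for $i\geq2$.
\end{proof}

\begin{thm}\label{coinv}
If $d\geq2$ and $n\geq3$, then $\pi_T=0$.
\end{thm}
\begin{proof}
The $n$-th tensor power of the resolution $0\to\F_q\to\omega^+\to\omega\to0$ is an exact sequence
\[0\to C_n\to\dots\to C_0\to\omega^{\otimes n}\to0,\]
equivariant for $T=Z^n$ and for $\phi$. Here $C_s$ is a sum of external tensor products with $s$ factors $\F_q$ and $n-s$ factors $\omega^+$. By Proposition \ref{ball}, $\widetilde{\pi}\otimes_{\F_p}\F_q$ is a successive extension, in the derived category of $T$, of the cones of $\phi-\lambda$ on the complexes $\F\otimes C_s[s]$.

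For $s=n$ the cone is zero, because $\lambda\neq1$. Let $s\leq n-1$. By Lemma \ref{cd} and the K\"unneth formula, $R\Gamma(T,C_s[s])$ lies in degrees at most
\[sd+(n-s)-s=n+s(d-2)\leq n+(n-1)(d-2)=\delta-(n-2).\]
The same bound holds for the cone. Since $n\geq3$, we conclude that $H^\delta(T,\widetilde{\pi})=0$. By \eqref{centre} this group is $H^\delta(T/Z,\pi)$. As $T/Z\cong\Z_p^\delta$, it is isomorphic to $\pi_T$.
\end{proof}

\section{Consequences for Scholze's functor}

The sections of $\cO(1/n)\otimes\cO(1)$ form the sheaf $\B^{\varphi^n=\varpi^{n+1}}$. Twisting an injection $\alpha\in\cM$ by $\cO(1)$, we obtain a map
\[\mu:\cM\times U_n\longrightarrow U_{n+1},\qquad \Big(\alpha,\sum_i v_i\otimes t_i\Big)\longmapsto\sum_i\alpha(v_i)t_i,\]
where $v_i\in E$ and $t_i\in\B^{\varphi=\varpi}$. It is invariant under the diagonal action of $G$, and equivariant for the action of $F^*$ on $U_n$ and $U_{n+1}$. So it induces a correspondence
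\[\cM/G\xleftarrow{\ a\ }\cH:=(\cM\times X_n/Z)/G\xrightarrow{\ b\ }X_{n+1}/Z\]
with $b^*\cL=\cL$. By Theorem \ref{free} and Lemma \ref{constant}(3) we have $Ra_*\cL=\cF_\pi[-n]$. Pullback along $b$ therefore defines a map
\[\theta:H^{n+1}(X_{n+1}/Z,\cL)\longrightarrow H^{n+1}(\cH,\cL)=H^1(\cM/G,\cF_\pi).\]

\begin{prop}\label{classes}
Assume $d\geq2$, and let $\rho$ be a non-zero quotient of the $G$-representation $\pi$. Then the composite of $\theta$ with $H^1(\cM/G,\cF_\pi)\to H^1(\cM/G,\cF_\rho)$ is non-zero.
\end{prop}
\begin{proof}
An element $s\in U_1$ is a non-zero section of a line bundle on the curve for $E$. Its direct image is the injection $\alpha_s\in\cM$ with $\alpha_s(v)=vs$. We have
\[\mu(\alpha_s,t)=st\quad\text{and}\quad e\cdot\alpha_s=\alpha_{e^{-1}s}\quad\text{for }e\in E^*\subset G.\]
This gives a map $\iota:\Div^1\to\cM/G$. Recall that $e\in E^*\subset G$ acts on $\pi$ by $(e^{-1})^*$. Inverting both actions, we see that $\iota^*\cF_\pi$ is the sheaf attached to the usual action of $E^*$ on $U_1$ and to the action $e\mapsto e^*$ on $\pi$. We use the latter action on $\pi$ and on $\rho$ for the rest of the proof. In particular $\varpi$ acts by $\lambda$.

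Choose $m$ so large that the image $N$ of $\pi_m:=\pi^{H_m}$ in $\rho$ is non-zero. Then $N$ is a quotient of the $A$-module $\pi_m=(\bigwedge^nM^*)^*$.

The pullback of $\cH$ along $\iota$ is $(U_1\times X_n/Z)/E^*$, with $E^*$ acting antidiagonally. It maps to
\[\cH_m:=(U_1\times X_n/H_m)/E^*=(\Div^1\times\Div^n)\times_{\Div^{n+1}}(X_{n+1}/H_m),\]
compatibly with $b$. By Lemma \ref{constant}(3), the derived direct image of $\cL$ along $\cH_m\to\Div^1$ is $\cF_{\pi_m}[-n]$. Its natural map to $\iota^*\cF_\pi[-n]$ is induced by the inclusion $\pi_m\subset\pi$, as one checks after pullback to $U_1$. We have
\[H^{n+1}(\cH_m,\cL)=H^1(\Div^1,\cF_A\otimes_A\pi_m)=M\otimes_A\pi_m.\]
This identification is given by the cup product, so it is the one in Proposition \ref{sym}(3).

Now let $y\in H^{n+1}(X_{n+1}/H_m,\cL)=(\bigwedge^{n+1}M^*)^*$, and write $y$ also for its pullback to $X_{n+1}/Z$. By what we have just seen, the image of $\iota^*\theta(y)$ in $H^1(\Div^1,\iota^*\cF_\rho)$ is the image of $\Delta(y)$ under
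\[M\otimes_A\pi_m\longrightarrow M\otimes_AN=H^1(\Div^1,\cF_N)\longrightarrow H^1(\Div^1,\iota^*\cF_\rho).\]
The second arrow is injective, because $H^0(\Div^1,\cF_{\rho/N})=(\rho/N)^{E^*}$ vanishes for $\lambda\neq1$. So it suffices to find $y$ such that $\Delta(y)$ has non-zero image in $M\otimes_AN$.

Let $e_1,\dots,e_{nd}$ be a basis of $M$. It determines bases $(e_I)$ of the modules $(\bigwedge^jM^*)^*$, indexed by the subsets $I\subseteq\{1,\dots,nd\}$ with $j$ elements, and
\[\Delta(e_J)=\sum_{i\in J}\pm\, e_i\otimes e_{J\setminus\{i\}}.\]
Some $e_I$ with $|I|=n$ has non-zero image in $N$. Since $nd>n$, there is a set $J\supset I$ with $n+1$ elements. The element $y=e_J$ has the required property.
\end{proof}

\begin{thm}\label{mainthm}
Let $F\neq \Q_p$ and $n\geq 3$. There is an absolutely irreducible admissible supersingular representation $\tau$ of $\GL_n(F)$ over a finite field of characteristic $p$ such that $\cS^1(\tau)\neq0$ and $\dim\tau\leq(n-1)d$.
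\end{thm}
\begin{proof}
By Theorem \ref{free}, $\pi^\vee$ is torsion-free over $\F[[\Gamma]]$. So every non-zero quotient of $\pi$ has positive rank. Choose a non-zero quotient $\overline{\pi}$ of minimal rank.

The subrepresentation $\overline{\pi}^{\SL_n(F)}$ is fixed by the open subgroup $Z\cdot\SL_n(F)$. It is therefore finite-dimensional, and dividing by it does not change the rank. The resulting quotient has no $\SL_n(F)$-invariants, because $\SL_n(F)$ is perfect. So we may assume that $\overline{\pi}^{\SL_n(F)}=0$. Proposition \ref{classes} and Lemma \ref{descent} then give
\[\cS^1(\overline{\pi})\neq0.\]

As $\overline{\pi}^\vee$ is noetherian, there is a minimal subrepresentation $\rho\subseteq\overline{\pi}$ with $\cS^1(\rho)\neq0$. The functor $\cS^1$ commutes with filtered colimits, since $\PP^{n-1}_C$ is quasi-compact and quasi-separated. Hence $\rho$ is finitely generated and has a maximal proper subrepresentation $\rho'$. Put $\tau=\rho/\rho'$. It is irreducible and admissible, and $\dim\tau\leq\delta$. By minimality $\cS^1(\rho')=0$, so the long exact sequence gives
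\[0\neq\cS^1(\rho)\hookrightarrow\cS^1(\tau).\]
If $\tau$ were finite-dimensional, then $\cF_\tau$ would be a finite local system on $\PP^{n-1}_C$. It would then be constant and $\cS^1(\tau)$ would vanish. So $\tau$ is infinite-dimensional.

Suppose that $\tau$ is not supersingular. By Lemma \ref{small} it has positive rank, and hence so does $\rho$. Then $\overline{\pi}/\rho$ has smaller rank than $\overline{\pi}$, so it is zero by the choice of $\overline{\pi}$. Thus $\tau$ is a quotient of $\pi$, and $\tau_T=0$ by Theorem \ref{coinv}. This contradicts Lemma \ref{small}.

So $\tau$ is supersingular. We regard it as a representation over the finite field $\End_G(\tau)$, over which it is absolutely irreducible.
\end{proof}

\begin{rem}
We end with two questions that the proof leaves open. First, it gives nothing for $F=\Q_p$. In that case $M$ has rank $n$, so $\bigwedge^{n+1}M=0$ and there are no classes to pull back.

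Second, we have not determined $\cS^i(\tau)$ for $i>1$. Over $C$, the general fibre of $b$ is a hyperplane in $\PP^{n-1}$. This suggests that $\cS^i(\tau)\neq0$ for every odd $i\leq2n-3$, and so also above the middle degree. We do not prove this.
\end{rem}

\end{document}
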